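\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cthm}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\opn}{\operatorname}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\Dfl}{\mathsf{D}_{\mathrm{fl}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\thick}{\opn{thick}}
\newcommand{\cone}{\opn{cone}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Spech}{\opn{Spec}^{\mathrm{h}}}
\newcommand{\m}{\bar{\mathfrak{m}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\bar{\mathfrak{p}}}
\numberwithin{equation}{section}

\begin{document}

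\title{Complete intersection DG-rings and their thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative noetherian DG-rings with bounded cohomology over which every non-zero object of the bounded derived category is virtually small. Under a mild finiteness assumption, they are exactly the derived complete intersections: the DG-rings whose minimal models have finitely many variables. This extends a theorem of Pollitz and answers a question of Shaul. In positive residue characteristic, we show that the minimal model of such a DG-ring maps to a compact DG-algebra which is quasi-isomorphic to an exterior algebra. We use it to classify thick subcategories by supports, beyond the known quasi-smooth case. Finally, we show that in characteristic zero such a classification is in general impossible.
\end{abstract}

\setcounter{section}{-1}
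\maketitle

\section{Introduction}

The purpose of this paper is to characterize the complete intersection property of commutative DG-rings in terms of their derived categories, and to describe the thick subcategories of these categories.

By the Auslander--Buchsbaum--Serre theorem, a noetherian local ring $A$ is regular exactly when every object of $\Dbf(A)$ is compact. Dwyer, Greenlees and Iyengar \cite{DGI} discovered that complete intersections have a weaker property. Every non-zero object of $\Dbf(A)$ is \emph{virtually small}, meaning that the thick subcategory it generates contains a non-zero compact object. They asked whether this characterizes complete intersections, and Pollitz \cite{Po} proved that it does. Over such rings one can in fact describe all thick subcategories, by work of Stevenson \cite{St} and of Carlson and Iyengar \cite{CI}.

For DG-rings with bounded cohomology, the first of these conditions gives nothing new, because it forces the DG-ring to be a ring. This led Shaul \cite{Sh} to define regularity by means of regular sequences. At the end of \cite[Section 7]{Sh} he proposed the second condition as a definition of complete intersection DG-rings, and asked whether it agrees with quasi-smoothness, the notion used in derived algebraic geometry \cite{AG}. It does not. The class it defines turns out to be the following one, which Brown and Lyle \cite{BL} recently characterized by polynomial growth of Betti numbers.

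\begin{dfn*}
A local DG-ring is a \emph{derived complete intersection} if its completion is quasi-isomorphic to a DG-ring obtained from a regular local ring by adjoining finitely many exterior and polynomial variables. A DG-ring is a derived complete intersection if its localizations at all maximal ideals are.
\end{dfn*}

The variables may have arbitrary negative degrees, and the differential of each may involve the earlier ones. In the quasi-smooth case they all have degree $-1$.

In the theorems below, $A$ is a commutative noetherian DG-ring with bounded cohomology and a noetherian model. The terminology is recalled in Section \ref{sec:prem}. In Corollary \ref{cor:global} we prove:

\begin{cthm}\label{A}
The following are equivalent:
\begin{enumerate}
\item The DG-ring $A$ is a derived complete intersection.
\item Every object of $\Dbf(A)$ is proxy-small.
\item Every non-zero object of $\Dbf(A)$ is virtually small.
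\end{enumerate}
\end{cthm}

Pollitz's proof compares a ring with the Koszul complex on its defining equations. For a DG-ring this is only the first stage of a possibly infinite tower, and it can miss the failure of the complete intersection property. We show that virtual smallness forces the fiber of every stage to be bounded, and that this forces the tower to be finite.

Virtual smallness concerns only the bottom of the lattice of thick subcategories. Our main result describes the whole lattice. For local $A$, let $\Dfl(A)$ be the category of DG-modules whose total cohomology has finite length. For a graded ring $S$, let $\Spech(S)$ be its space of homogeneous primes.

\begin{cthm}\label{B}
Suppose that $A$ is local, with residue field $k$ of positive characteristic. The following are equivalent:
\begin{enumerate}
\item The DG-ring $A$ is a derived complete intersection.
\item A minimal model of $A$ has a compact DG-algebra which is quasi-isomorphic to a finitely generated exterior algebra over $k$ with zero differential.
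\item For some positively graded polynomial ring $S=k[\chi_1,\dots,\chi_r]$, the lattice of thick subcategories of $\Dfl(A)$ is isomorphic to the lattice of specialization closed subsets of $\Spech(S)$.
\end{enumerate}
\end{cthm}

The isomorphism in (3) is given by the support of $\Ext_A(M,k)$ over $S$. Applying this at each prime $\p$ of $\HH^0(A)$ gives supports $V_{\p}(M)$ for all $M\in\Dbf(A)$, and in Corollary \ref{cor:thickglobal} we deduce:

\begin{cthm}\label{C}
Let $A$ be a derived complete intersection whose residue fields all have positive characteristic. Let $\mathcal{T}\subseteq\Dbf(A)$ be a thick subcategory and $N\in\Dbf(A)$. Then $N\in\mathcal{T}$ if and only if $V_{\p}(N)\subseteq\bigcup_{M\in\mathcal{T}}V_{\p}(M)$ for every $\p$.
\end{cthm}

The closest earlier result we know is the classification by Liu and Pollitz \cite{LP} over Koszul complexes on regular rings, which is the quasi-smooth case. That result holds in any characteristic. Beyond it, the restriction on the characteristic is necessary: Proposition \ref{prop:zero} gives a derived complete intersection in characteristic zero whose lattice of thick subcategories is not distributive.

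The normalization of a simplicial commutative ring is a commutative DG-ring with the same derived category \cite{SS}. All three theorems therefore apply to simplicial commutative rings as well.

The paper is organized as follows. After the preliminaries, Section \ref{sec:fib} studies the fibers of a minimal model, and Section \ref{sec:vs} proves Theorem \ref{A}. Section \ref{sec:ext} constructs the exterior algebra of Theorem \ref{B}, and Section \ref{sec:thick} uses it to classify thick subcategories. Section \ref{sec:special} treats characteristic zero and compares derived complete intersections with other classes of DG-rings.

Finally, we mention some ideas from homotopy theory that we use. Greenlees, Hess and Shamir \cite{GHS} built compact modules one variable at a time over rational cochain algebras, as we do in one direction of Theorem \ref{A}. F\'elix, Halperin and Thomas \cite{FHT} showed that elliptic Hopf algebras in positive characteristic are finite over central polynomial subalgebras, a fact exploited in \cite{BGS}. Section \ref{sec:ext} may be seen as realizing such a subalgebra by a map of DG-rings.

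\section{Preliminaries}\label{sec:prem}

\subsection{DG-rings and thick subcategories}

All DG-rings are non-positive and commutative, and odd elements square to zero. From now on we use lower indices $M_n=M^{-n}$, and write $|x|=n$ for $x\in M_n$. Thus $M[1]_n=M_{n-1}$. A DG-module is called \emph{bounded} if its cohomology is.

Throughout, $A$ is a bounded DG-ring which is noetherian: $\HH_0(A)$ is noetherian and each $\HH_n(A)$ is finitely generated over it. We also assume that $A$ has a \emph{noetherian model} in the sense of \cite{Sh}, that is, a map from a noetherian ring to $A$ which is surjective onto $\HH_0(A)$. Auxiliary DG-rings may be unbounded. We write $\Dbf(A)\subseteq\D(A)$ for the bounded DG-modules with finitely generated cohomology.

We write $\thick(M)$ for the thick subcategory generated by $M$. The compact objects are those of $\thick(A)$. An object $M$ is \emph{proxy-small} if $\thick(M)$ contains a compact object $C$ such that $M$ lies in the localizing subcategory generated by $C$. A non-zero proxy-small object is virtually small.

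We use three standard facts.
\begin{enumerate}
\item[(a)] If $f:M\to M[n]$ is nilpotent, then $\thick(M)=\thick(\cone f)$.
\item[(b)] Let $\chi:\opn{id}\to[n]$ be a natural transformation of exact functors, with $n$ even. The objects on which $\chi$ is nilpotent form a thick subcategory, which contains $\cone(\chi_M)$ for every $M$.
\item[(c)] If $M$ is bounded, then $\Hom_{\D(A)}(M[n],M)=0$ for $n\gg0$.
\end{enumerate}

\subsection{Koszul complexes}

For a finite sequence $\mathbf{a}$ in $\HH_0(A)$, let $K(\mathbf{a})$ be its Koszul complex over $A$. If $A$ is local, we write $k$ for its residue field and $K=K_A$ for the Koszul complex on a minimal generating sequence of the maximal ideal. Then $K\in\Dfl(A)=\thick(k)$. Part (2) of the next lemma is a special case of the results of \cite{SW}.

\begin{lem}\label{lem:kos}
Let $M\in\Dbf(A)$.
\begin{enumerate}
\item If the elements of $\mathbf{a}$ act nilpotently on $\HH(M)$, then $\thick(M)=\thick(K(\mathbf{a})\otimes_AM)$.
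\item If $A$ is local and $C\in\Dfl(A)$ is compact and non-zero, then $\thick(C)=\thick(K)$.
\item If $A$ is local and $M\not\cong0$, then $M$ is virtually small if and only if $K\in\thick(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The object $M$ is finitely built from its cohomology modules. By (b), the elements of $\mathbf{a}$ act nilpotently on every object of $\thick(M)$. Now apply (a) repeatedly.

(2) The object $C\Lot_Ak$ is a non-zero sum of shifts of $k$, and it lies in the localizing subcategory generated by $C$. That subcategory therefore contains $k$, and hence $K$. Since $C$ and $K$ are compact, $K\in\thick(C)$ by \cite[Lemma 2.2]{Ne}. Conversely, (1) gives $C\in\thick(K\otimes_AC)\subseteq\thick(K)$.

(3) If $C\in\thick(M)$ is compact and non-zero, apply (2) to $K\otimes_AC$. The converse is clear.
\end{proof}

The following is a form of the local-global principle of \cite{BIK2}.

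\begin{lem}\label{lem:lg}
Let $\mathcal{T}\subseteq\Dbf(A)$ be thick and let $N\in\Dbf(A)$. Suppose that for every prime $\p$, the object $K_{A_{\p}}\otimes N_{\p}$ lies in the thick subcategory generated by the $M_{\p}$ with $M\in\mathcal{T}$. Then $N\in\mathcal{T}$.
\end{lem}
\begin{proof}
Suppose not. Among the sequences $\mathbf{a}$ with $N'=K(\mathbf{a})\otimes_AN\notin\mathcal{T}$, choose one whose ideal $I$ is as large as possible. Then $N'$ is non-zero in the Verdier quotient $\Dbf(A)/\mathcal{T}$. Elements of $I$ act nilpotently on it. An element $s\notin I$ acts invertibly, because its cone $K(\mathbf{a},s)\otimes_AN$ lies in $\mathcal{T}$. Hence $I$ is a prime ideal $\p$.

By Lemma \ref{lem:kos}(2) and the hypothesis, $N'_{\p}$ lies in the thick subcategory generated by the $M_{\p}$. Morphisms in $\Dbf(A)$ commute with localization, so $N'_{\p}$ is a retract of $M_{\p}$ for a single $M\in\mathcal{T}$. After clearing denominators, multiplication on $N'$ by some $s\notin\p$ factors through $M$. So $s$ is both zero and invertible on $N'$ in the quotient, a contradiction.
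\end{proof}

\subsection{Minimal models}\label{sec:models}

Let $(Q,\n,k)$ be a regular local ring. Let $X$ be a set of variables of positive degrees, with finitely many in each degree. We write $Q[X]$ for a DG-algebra over $Q$ which is exterior on the odd variables and polynomial on the even ones. It is \emph{minimal} if $\partial X\subseteq(\n,X)^2$. We recall three facts; see \cite[Sections 6.3 and 7.2]{Av} and, in this generality, \cite{BL}.

First, let $A$ be local. Up to quasi-isomorphism, $A_0$ is noetherian local and each $A_n$ is finitely generated. The completion $A\otimes_{A_0}\widehat{A_0}$ is then quasi-isomorphic to a minimal $Q[X]$, called a \emph{minimal model} of $A$. The DG-ring $A$ is a derived complete intersection exactly when $X$ is finite. Completion does not change $\Ext(k,k)$, so there is an equivalence $\Dfl(A)\simeq\Dfl(Q[X])$. It preserves $k$ and $K$.

Second, for any minimal $Q[X]$, bounded or not,
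\begin{equation}\label{eq:poinc}
\sum_n\dim_k\Tor^{Q[X]}_n(k,k)\,t^n=(1+t)^{\dim Q}\,
\frac{\prod_{x\text{ even}}(1+t^{|x|+1})}{\prod_{x\text{ odd}}(1-t^{|x|+1})}.
\end{equation}

Third, a minimal $B=k[X]$ has an \emph{acyclic closure}. This is a quasi-isomorphism $B\langle Y\rangle\to k$ such that $k\otimes_BB\langle Y\rangle$ has zero differential. The set $Y$ contains one variable of degree $|x|+1$ for each $x\in X$. Its odd variables are exterior, and its even variables have divided powers, with $\partial y^{(j)}=(\partial y)y^{(j-1)}$.

Suppose now that $R'=R[x]$ is obtained from a DG-ring $R$ by adjoining one variable. Then $R'\otimes_RR'=R'[\xi]$, where $\xi=x\otimes1-1\otimes x$ is a cycle generating the kernel of multiplication. As a DG-bimodule, this kernel is a shift of $R'$ if $x$ is odd, and of $R'\otimes_RR'$ if $x$ is even. Tensoring with $N\in\D(R')$ gives natural triangles
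\begin{align}
N[|x|]\to R'\Lot_RN\to N&\xrightarrow{\chi_N}N[|x|+1]&&(x\text{ odd}),\label{eq:odd}\\
(R'\Lot_RN)[|x|]\to R'\Lot_RN\to N&\to(R'\Lot_RN)[|x|+1]&&(x\text{ even}).\label{eq:even}
\end{align}

\section{The fibers of a minimal model}\label{sec:fib}

In this section we express the finiteness of a minimal model as a boundedness condition. Let $A=Q[X]$ be minimal and bounded. List $X=\{x_1,x_2,\dots\}$ by non-decreasing degree, and set
\[
A(i)=Q[x_1,\dots,x_i],\qquad F(i)=k\otimes_{A(i)}A=k[x_{i+1},x_{i+2},\dots].
\]
Each $A(i)$ is minimal, and $A$ is semi-free over it. There is a quasi-isomorphism of DG-algebras $K\to F(0)$ over $A$. Since $\n$ annihilates $F(0)$, every DG-module $M$ over $F(0)$ has a natural isomorphism
\begin{equation}\label{eq:split}
M\otimes_AK\cong M\otimes_k{\textstyle\bigwedge}(\n/\n^2),
\end{equation}
where the exterior algebra has zero differential.

\begin{lem}\label{lem:inj}
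The maps $\Tor^{A(i-1)}(k,k)\to\Tor^{A(i)}(k,k)\to\Tor^A(k,k)$ are injective. Dually, $\Ext_A(k,k)\to\Ext_{A(i)}(k,k)$ is surjective.
\end{lem}
\begin{proof}
Let $f$ and $g$ be the Hilbert series of the source and target of the first map, and let $h$ be that of its kernel. Put $d=|x_i|+1$. Apply $k\Lot_{A(i)}-$ to \eqref{eq:odd} or \eqref{eq:even} with $N=k$. The long exact sequence gives
\[
(1+t)h=f-(1-t^d)g\quad\text{or}\quad(1+t)h=(1+t^d)f-g,
\]
respectively. Both right hand sides vanish by \eqref{eq:poinc}. The second map is injective because $\Tor^A(k,k)$ is the colimit of the $\Tor^{A(i)}(k,k)$.
\end{proof}

The variable $x=x_i$ is a cycle in $F(i-1)$, and there are exact sequences of DG-modules over $F(0)$:
\begin{align}
0\to F(i)[|x|]&\xrightarrow{\,x\,}F(i-1)\to F(i)\to0&&(x\text{ odd}),\label{eq:Fodd}\\
0\to F(i-1)[|x|]&\xrightarrow{\,x\,}F(i-1)\to F(i)\to0&&(x\text{ even}).\label{eq:Feven}
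\end{align}
Call a morphism $f$ \emph{$k$-null} if $\Tor^A(f,k)=0$. Since $\Tor^A(F(i),k)=\Tor^{A(i)}(k,k)$, Lemma \ref{lem:inj} shows that both maps labeled $x$ are $k$-null.

The next lemma is a version of the mapping theorem of F\'elix and Halperin \cite{FH}, in the form of a ghost lemma. Let $c$ be the length of $\HH(K)$.

\begin{lem}\label{lem:ghost}
A composite of morphisms in $\D(F(0))$, at least $c$ of which are $k$-null, is zero on cohomology. In particular, if $x_i$ is even then $x_i^c$ annihilates $\HH(F(i-1))$.
\end{lem}
\begin{proof}
Consider a triangle $L'\to L\to k[n]\to$ in $\D(A)$. If $g$ is $k$-null and $\Tor^A(f,L')=0$, then the long exact sequences show that $\Tor^A(fg,L)=0$. The object $K$ is an iterated extension of $c$ shifts of $k$, and the $k$-null morphisms form an ideal. By induction, a composite $f$ as in the statement has $\Tor^A(f,K)=0$. By \eqref{eq:split}, the map $\HH(f)$ is a direct summand of $\Tor^A(f,K)$.
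\end{proof}

The equivalence of (1) and (2) below is due to Brown and Lyle \cite{BL}. Condition (4) is the one we need.

\begin{thm}\label{thm:fib}
The following are equivalent:
\begin{enumerate}
\item The set $X$ is finite.
\item The numbers $\dim_k\Tor^A_n(k,k)$ are bounded by a polynomial in $n$.
\item The set $X$ contains finitely many odd variables.
\item Every $F(i)$ is bounded.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from \eqref{eq:poinc}.

(3)$\Rightarrow$(1). Choose $i$ such that every $x_j$ with $j>i$ is even. Then $F(i)$ is a polynomial ring with zero differential. If $x_{i+1}$ existed, it would be nilpotent in this ring by Lemma \ref{lem:ghost}.

(1)$\Rightarrow$(4). We use descending induction, starting from the last fiber, which is $k$. Suppose $F(i)$ is bounded. If $x_i$ is odd, then $F(i-1)$ is bounded by \eqref{eq:Fodd}. If $x_i$ is even, \eqref{eq:Feven} shows that it acts bijectively on $\HH(F(i-1))$ in large degrees. It also acts nilpotently, so this cohomology vanishes in large degrees.

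(4)$\Rightarrow$(3). Let $s_i$ be the largest degree in which $F(i)$ has non-zero cohomology. We call $\HH_{s_i}(F(i))$ the top of $F(i)$.

If $x=x_i$ is odd, \eqref{eq:Fodd} shows that
\[
x:\HH_{n-|x|}(F(i))\to\HH_n(F(i-1))
\]
is bijective for $n>s_i$. So this $k$-null map takes the top of $F(i)$ isomorphically onto the top of $F(i-1)$. If $x$ is even, the connecting map
\[
\HH_n(F(i))\to\HH_{n-|x|-1}(F(i-1))
\]
of \eqref{eq:Feven} is bijective for $n>s_{i-1}+1$. It too identifies the tops.

Composing these morphisms gives, for every $i$, a morphism in $\D(F(0))$ from a shift of $F(i)$ to $F(0)$ which is non-zero on cohomology. It has a $k$-null factor for each odd variable among $x_1,\dots,x_i$. By Lemma \ref{lem:ghost} there are fewer than $c$ of these, for every $i$.
\end{proof}

\begin{cor}\label{cor:loc}
If $A$ is a derived complete intersection, then so is $A_{\p}$ for every prime $\p$.
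\end{cor}
\begin{proof}
We may assume that $A$ is local. Let $M=\HH_0(A)/\p$. Then $K\otimes_AM\in\thick(k)$, and $\Tor^A(k,M)$ is a direct summand of $\Tor^A(k,K\otimes_AM)$. So the minimal semi-free resolution of $M$ grows polynomially. Its localization resolves the residue field of $A_{\p}$, and Theorem \ref{thm:fib} applies to a minimal model of $A_{\p}$.
\end{proof}

\section{Virtually small DG-modules}\label{sec:vs}

We now prove the local case of Theorem \ref{A}. The idea of testing virtual smallness on cones of lifted cohomology operators comes from \cite{Po}.

\begin{thm}\label{thm:vs}
For local $A$, the following are equivalent:
\begin{enumerate}
\item The DG-ring $A$ is a derived complete intersection.
\item Every non-zero object of $\Dbf(A)$ is virtually small.
\item The cone of every morphism $k\to k[n]$ with $n>0$ is virtually small.
\end{enumerate}
\end{thm}
\begin{proof}
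If $M\in\Dbf(A)$ is non-zero, then $K\otimes_AM$ is a non-zero object of $\Dfl(A)\cap\thick(M)$. So by Lemma \ref{lem:kos}(3), conditions (2) and (3) depend only on $\Dfl(A)$ and its objects $k$ and $K$. We may therefore assume that $A=Q[X]$ is minimal.

(1)$\Rightarrow$(2). Let $M\in\Dfl(A)$ be non-zero, and put $M(i)=A\Lot_{A(i)}M$. Since $M\in\thick(k)$, we have $M(i)\in\thick(F(i))$. By Theorem \ref{thm:fib}, every $M(i)$ is bounded.

We claim that $M(i-1)\in\thick(M(i))$. If $x_i$ is odd, applying $A\Lot_{A(i)}-$ to \eqref{eq:odd} gives a triangle
\[
M(i)[|x_i|]\to M(i-1)\to M(i)\to,
\]
which proves the claim. If $x_i$ is even, \eqref{eq:even} shows that $M(i)$ is the cone of a morphism $M(i-1)[|x_i|]\to M(i-1)$. This morphism is nilpotent by (c), and the claim follows from (a).

The last of the objects $M(i)$ is $M$. Hence $\thick(M)$ contains $M(0)=A\Lot_QM$. This object is compact because $Q$ is regular. It is non-zero because its lowest cohomology module equals that of $M$.

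(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). By Theorem \ref{thm:fib}, it suffices to show that every $F(i)$ is bounded. This holds for $F(0)\simeq K$. Suppose it holds for $F(i-1)$. If $x_i$ is even, we conclude by \eqref{eq:Feven}.

Suppose $x_i$ is odd, and let $\chi$ be the natural transformation on $\D(A(i))$ given by \eqref{eq:odd}. By Lemma \ref{lem:inj}, the morphism $\chi_k$ is the restriction of some $\zeta:k\to k[|x_i|+1]$ in $\D(A)$. By assumption and Lemma \ref{lem:kos}(3), we have $K\in\thick(\cone\zeta)$. Restricting to $A(i)$ gives $K\in\thick(\cone\chi_k)$, so $\chi_K$ is nilpotent by (b). Now (a) gives
\[
K\in\thick\bigl(A(i)\Lot_{A(i-1)}K\bigr)\quad\text{in }\D(A(i)).
\]
Applying $k\Lot_{A(i)}-$, we obtain
\[
F(i)\otimes_AK\in\thick\bigl(F(i-1)\otimes_AK\bigr)\quad\text{in }\D(k).
\]
Thus $F(i)\otimes_AK$ is bounded, and so is $F(i)$ by \eqref{eq:split}.
\end{proof}

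\begin{cor}\label{cor:global}
The three conditions of Theorem \ref{A} are equivalent.
\end{cor}
\begin{proof}
(1)$\Rightarrow$(2). Let $M\in\Dbf(A)$, and let $\mathbf{a}$ generate the annihilator of $\HH(M)$. If $M_{\p}\cong0$, then $K(\mathbf{a})_{\p}\cong0$. Otherwise $K_{A_{\p}}\in\thick(M_{\p})$, by Corollary \ref{cor:loc} and Theorem \ref{thm:vs}. In both cases $K_{A_{\p}}\otimes K(\mathbf{a})_{\p}\in\thick(M_{\p})$. So Lemma \ref{lem:lg} gives $K(\mathbf{a})\in\thick(M)$. By Lemma \ref{lem:kos}(1), $M$ lies in the localizing subcategory generated by $K(\mathbf{a})$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Let $\m$ be a maximal ideal, with residue field $k$. Every morphism $k\to k[n]$ over $A_{\m}$ comes from one over $A$. For $n>0$, the thick subcategory generated by its cone contains a non-zero compact object. That object is supported only at $\m$, so it remains non-zero after localization. Theorem \ref{thm:vs} now applies to $A_{\m}$.
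\end{proof}

\section{Compact exterior algebras in positive characteristic}\label{sec:ext}

The Koszul complex of a local complete intersection ring is quasi-isomorphic to an exterior algebra. This is the basis of the classifications in \cite{BIK1,CI}. For a derived complete intersection it fails, since $F(0)$ can have even variables and a non-zero differential. In positive characteristic we repair this by adjoining a finite part of the acyclic closure.

In this section $A=Q[X]$ is minimal and bounded, $X$ is finite, and $k$ has characteristic $p>0$. Put $B=F(0)=k[X]$, with acyclic closure $B\langle Y\rangle$. Let $y_1,\dots,y_r$ be the even variables of $Y$, so $r$ is the number of odd variables of $X$. Fix a power $q$ of $p$ which exceeds the degrees of all variables of $Y$.

Let $P\subseteq B\langle Y\rangle$ be the $B$-span of the monomials
\[
u\cdot y_1^{(j_1)}\cdots y_r^{(j_r)},\qquad 0\le j_1,\dots,j_r<q,
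\]
where $u$ is a product of distinct odd variables of $Y$.

\begin{thm}\label{thm:cover}
The submodule $P$ is a DG-subring of $B\langle Y\rangle$, and it is compact over $A$. The cycles $w_i=\partial y_i^{(q)}$ lie in $P$, and they define a quasi-isomorphism
\[
\Lambda={\textstyle\bigwedge_k}(w_1,\dots,w_r)\to P
\]
from an exterior algebra with zero differential.
\end{thm}
\begin{proof}
For an even variable $y$ and $0\le i,j<q$, Lucas's theorem on binomial coefficients gives
\begin{equation}\label{eq:lucas}
y^{(i)}y^{(j)}=0\ \text{ if }i+j\ge q,\qquad y^{(j)}y^{(qn)}=y^{(qn+j)}\ \text{ for }n\ge0.
\end{equation}
The first identity shows that $P$ is a subring. It contains every element of degree less than $q$, and hence contains $\partial Y$. Since $\partial y^{(j)}=(\partial y)y^{(j-1)}$, the subring $P$ is closed under $\partial$ and contains the $w_i$. It is free of finite rank as a graded $B$-module, so it is a finite semi-free DG-module over $B$. As $B\simeq K$ is compact over $A$, so is $P$.

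The $w_i$ are cycles of odd degree, so they define a map of DG-rings $\Lambda\to P$. The field $k$ has the semi-free resolution $\Lambda\langle v_1,\dots,v_r\rangle$ over $\Lambda$, where $\partial v_i=w_i$. Consider the $P$-linear map
\[
P\otimes_\Lambda\Lambda\langle v_1,\dots,v_r\rangle\to B\langle Y\rangle,\qquad
v_1^{(n_1)}\cdots v_r^{(n_r)}\mapsto y_1^{(qn_1)}\cdots y_r^{(qn_r)}.
\]
By the second identity in \eqref{eq:lucas} it is bijective. The same identity gives
\[
\partial y_i^{(qn)}=(\partial y_i)\,y_i^{(q-1)}y_i^{(q(n-1))}=w_i\,y_i^{(q(n-1))},
\]
so it is a chain map. Therefore $P\Lot_\Lambda k\simeq k$, and the cone $C$ of $\Lambda\to P$ satisfies $C\Lot_\Lambda k\simeq0$. If $C$ had non-zero cohomology, its lowest cohomology module would survive in $C\Lot_\Lambda k$. So $C\simeq0$.
\end{proof}

The next result allows us to descend from $P$ to $A$.

\begin{prop}\label{prop:descent}
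Let $M\in\Dfl(A)$ and $N\in\Dfl(P)$.
\begin{enumerate}
\item In $\D(A)$ one has $\thick(M)=\thick(P\Lot_AM)$.
\item In $\D(P)$ one has $P\Lot_AN\in\thick(N)$, where $P$ acts on the left factor.
\item As a graded vector space, $\Ext_A(N,k)$ is a non-empty finite sum of shifts of $\Ext_P(N,k)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{lem:kos}(2) we have $\thick(P)=\thick(K)$. Tensor with $M$ and use Lemma \ref{lem:kos}(1).

(2) Consider a map of DG-rings $R\to R'$ such that, as a graded algebra, $R'$ is obtained from $R$ by adjoining finitely many variables $t_j$, each of one of two kinds: exterior variables, or, if $pR=0$, even variables subject only to $t_j^p=0$.

Then $R'\otimes_RR'$ is obtained from $R'$ by adjoining the variables $t_j\otimes1-1\otimes t_j$, which are of the same kinds. They generate the kernel $J$ of multiplication. So $J$ is a nilpotent DG-ideal, and each $J^n/J^{n+1}$ is a finite semi-free DG-module over $R'$ on which the left and right actions agree. For $L\in\D(R')$, the object $R'\otimes_RL$ therefore has a finite filtration with quotients $(J^n/J^{n+1})\otimes_{R'}L$. It follows that $R'\otimes_RL\in\thick(L)$.

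This applies to $A\to K$. Through the quasi-isomorphism $K\to B$, it gives $B\Lot_AN\in\thick(N)$ in $\D(B)$. It also applies to $B\to P$, using the odd variables of $Y$ and the elements $y_i,y_i^{(p)},\dots,y_i^{(q/p)}$. Hence
\[
P\Lot_AN\cong P\otimes_B(B\Lot_AN)\in\thick(P\otimes_BN)\subseteq\thick(N).
\]

(3) Suppose $R\to R'\to k$ are maps of DG-rings such that $W=\Tor^R(k,R')$ injects into $\Tor^R(k,k)$. Let $G\to k$ be a semi-free resolution over $R$. The map $G\otimes_RR'\to G\otimes_Rk$ is $R'$-linear, and its target is a complex of $k$-vector spaces. Choose a $k$-linear chain map from this target to $W$ which is a left inverse on cohomology. The composite is an $R'$-linear quasi-isomorphism $G\otimes_RR'\to W$. Consequently
\[
\Tor^R(k,L)\cong W\otimes_k\Tor^{R'}(k,L)\quad\text{for all }L\in\D(R').
\]
The hypothesis holds for $A\to B$ by Lemma \ref{lem:inj}. It holds for $B\to P$ because $k\otimes_BP\subseteq k\otimes_BB\langle Y\rangle$ is an inclusion of complexes with zero differential. In both cases $W$ is non-zero and finite dimensional. Combine the two isomorphisms and dualize.
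\end{proof}

\section{Supports and thick subcategories}\label{sec:thick}

We keep the notation of Section \ref{sec:ext}. By Theorem \ref{thm:cover},
\[
S=\Ext_P(k,k)=k[\chi_1,\dots,\chi_r]
\]
is a polynomial ring, with $\chi_i$ of cohomological degree $q|y_i|$. For $N\in\Dfl(P)$, the graded $S$-module $\Ext_P(N,k)$ is finitely generated. Let $V_P(N)\subseteq\Spech(S)$ be its support.

We use the known classification over an exterior algebra on generators of odd degrees; see \cite[Sections 5 and 6]{BIK1} and \cite{CI}. It states that $N'\in\thick(N)$ if and only if $V_P(N')\subseteq V_P(N)$, and that every closed subset of $\Spech(S)$ has the form $V_P(N)$.

For $M\in\Dfl(A)$, define
\[
V(M)=V_P(P\Lot_AM).
\]
By adjunction, this is the support of $\Ext_A(M,k)$ over $S$.

\begin{thm}\label{thm:class}
For $M,M'\in\Dfl(A)$, one has $M'\in\thick(M)$ if and only if $V(M')\subseteq V(M)$. The assignment $\mathcal{T}\mapsto\bigcup_{M\in\mathcal{T}}V(M)$ is an isomorphism from the lattice of thick subcategories of $\Dfl(A)$ to the lattice of specialization closed subsets of $\Spech(S)$.
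\end{thm}
\begin{proof}
The inclusion $V(M')\subseteq V(M)$ is equivalent to $P\Lot_AM'\in\thick(P\Lot_AM)$ in $\D(P)$. This holds if $M'\in\thick(M)$. Conversely, if it holds, then restriction to $A$ and Proposition \ref{prop:descent}(1) give $M'\in\thick(M)$.

Next let $Z\subseteq\Spech(S)$ be closed and irreducible. Choose $N\in\Dfl(P)$ with $V_P(N)=Z$, and regard $N$ as an object of $\Dfl(A)$. Proposition \ref{prop:descent}(2) gives $V(N)\subseteq Z$. By Proposition \ref{prop:descent}(3), the Hilbert series of the finitely generated $S$-modules $\Ext_A(N,k)$ and $\Ext_P(N,k)$ have poles of the same order at $t=1$. Their supports thus have the same dimension. Since $Z$ is irreducible, $V(N)=Z$.

It follows that each specialization closed set $U$ is the image of the thick subcategory $\{M\mid V(M)\subseteq U\}$. Finally, suppose $V(M')\subseteq\bigcup_{M\in\mathcal{T}}V(M)$. As $V(M')$ has finitely many components, it lies in $V(M_1\oplus\dots\oplus M_n)$ for some $M_j\in\mathcal{T}$. So $M'\in\mathcal{T}$. The two assignments are therefore mutually inverse, and both preserve inclusions.
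\end{proof}

\begin{cor}
The three conditions of Theorem \ref{B} are equivalent.
\end{cor}
\begin{proof}
We may replace $A$ by a minimal model. Condition (1) implies (2) and (3) by Theorems \ref{thm:cover} and \ref{thm:class}. For the converses, by Theorem \ref{thm:vs} it suffices to show that every non-zero $M\in\Dfl(A)$ is virtually small.

Let $P$ be any DG-algebra as in (2). Then $P\Lot_AM$ is a non-zero object of $\Dfl(P)$. An exterior algebra is a derived complete intersection, so $P\in\thick(P\Lot_AM)$ by Theorem \ref{thm:vs} and Lemma \ref{lem:kos}(3). Over $A$ we have $P\Lot_AM\in\thick(M)$, because $P$ is compact. Thus $\thick(M)$ contains $P$.

If (3) holds, then $\Dfl(A)$ has a smallest non-zero thick subcategory, corresponding to the homogeneous maximal ideal. It is contained in both $\thick(K)$ and $\thick(M)$.
\end{proof}

Now let $A$ be any derived complete intersection whose residue fields have positive characteristic. By Corollary \ref{cor:loc}, we may carry out the construction above for a minimal model of each $A_{\p}$. For $M\in\Dbf(A)$, put $V_{\p}(M)=V(K_{A_{\p}}\otimes M_{\p})$.

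\begin{cor}\label{cor:thickglobal}
Let $\mathcal{T}\subseteq\Dbf(A)$ be thick and let $N\in\Dbf(A)$. Then $N\in\mathcal{T}$ if and only if $V_{\p}(N)\subseteq\bigcup_{M\in\mathcal{T}}V_{\p}(M)$ for every prime $\p$.
\end{cor}
\begin{proof}
The condition is clearly necessary. If it holds, Theorem \ref{thm:class} shows that $K_{A_{\p}}\otimes N_{\p}$ lies in the thick subcategory generated by the objects $K_{A_{\p}}\otimes M_{\p}$, and hence in the one generated by the $M_{\p}$. Apply Lemma \ref{lem:lg}.
\end{proof}

\section{Derived complete intersections among special DG-rings}\label{sec:special}

If all variables of a minimal model have degree $1$, then $F(0)$ is already an exterior algebra with zero differential. In that case Section \ref{sec:thick} works in any characteristic, with $P=F(0)$. We now show that a single variable of higher degree can destroy the classification in characteristic zero.

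\begin{prop}\label{prop:zero}
Let $k$ be a field of characteristic zero, and let $A=\bigwedge_k(x,y,z)$, where $|x|=|y|=1$, $|z|=3$, $\partial x=\partial y=0$ and $\partial z=xy$. Then $A$ is a derived complete intersection, but the lattice of thick subcategories of $\Dbf(A)$ is not distributive. In particular, it is not the lattice of specialization closed subsets of any space.
\end{prop}
\begin{proof}
The DG-ring $A$ is its own minimal model. It is the Chevalley--Eilenberg algebra of the graded Heisenberg Lie algebra. So $E=\Ext_A(k,k)$ is the enveloping algebra of that Lie algebra: it is generated by $\xi,\eta$ of cohomological degree $2$, and $\zeta=\xi\eta-\eta\xi$ is central. The quotient $D=E/(\zeta-1)$ is the Weyl algebra, with $\xi=d/dt$ and $\eta=t$.

For $M\in\Dbf(A)$, consider the $D$-module
\[
\Phi(M)=\Ext_A(M,k)/(\zeta-1)\Ext_A(M,k).
\]
The element $\zeta-1$ acts injectively on graded $E$-modules, so $\Phi$ takes triangles to long exact sequences. Also $\Phi(M[1])\cong\Phi(M)$.

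Let $M_1,M_2,M_3$ be the cones of $\xi$, $\eta$ and $\xi\eta$, and put $\mathcal{T}_i=\thick(M_i)$ and $L_i=\Phi(M_i)$. Since $E$ is a domain,
\[
L_1=D/D\xi\cong k[t],\quad L_2=D/D\eta\cong k[t,t^{-1}]/k[t],\quad L_3=D/D\xi\eta\cong k[t,t^{-1}].
\]
The modules $L_1$ and $L_2$ are simple and non-isomorphic, and both are composition factors of $L_3$. Each $L_i$ has endomorphism ring $k$. It follows \cite[1.2]{Ri} that the finite iterated extensions of copies of $L_i$ form a class closed under kernels, cokernels and extensions. Hence $\Phi(M)$ lies in this class for every $M\in\mathcal{T}_i$.

Comparing composition factors, we see that $\Phi$ vanishes on $\mathcal{T}_3\cap\mathcal{T}_1$ and on $\mathcal{T}_3\cap\mathcal{T}_2$, and so on their join. But the octahedral axiom gives $\mathcal{T}_3\cap(\mathcal{T}_1\vee\mathcal{T}_2)=\mathcal{T}_3$, on which $\Phi$ does not vanish.
\end{proof}

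Over a field of positive characteristic, the thick subcategories of the same DG-ring are classified by Theorem \ref{thm:class}, with $r=3$.

We end by locating derived complete intersections in the hierarchy of \cite[Section 7]{Sh}. The next argument follows the one for rings in \cite{DGI}.

\begin{prop}
A derived complete intersection is Gorenstein.
\end{prop}
\begin{proof}
By Corollary \ref{cor:loc} we may assume that $A$ is local. By \cite{FIJ}, we must show that $\Ext_A(k,A)$ is finite dimensional, and for this we may assume that $A=Q[X]$ is minimal. The graded $k$-dual $I$ of $F(0)$ is a non-zero object of $\Dfl(A)$. The space $\Ext_A(k,I)$ is dual to $\Tor^A(F(0),k)$, so it is finite dimensional. Theorem \ref{thm:vs} gives $K\in\thick(I)$, so $\Ext_A(k,K)$ is finite dimensional too. It is a non-empty sum of shifts of $\Ext_A(k,A)$.
\end{proof}

\begin{exa}
Let $k$ be a field of characteristic zero, and let $A=\bigwedge_k(x)$ with $|x|=3$. By Theorem \ref{thm:vs}, every non-zero object of $\Dbf(A)$ is virtually small. The cotangent complex of $A$ over $k$ is $A[3]$, so $A$ is not quasi-smooth. Thus the two notions compared in \cite[Section 7]{Sh} are different.
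\end{exa}

A ring is a derived complete intersection exactly when it is locally a complete intersection \cite{BL}. So any Gorenstein local ring which is not a complete intersection shows that the second inclusion below is also strict:
\[
\text{Quasi-smooth DG-rings}\subsetneq\text{Derived complete intersections}\subsetneq\text{Gorenstein DG-rings}.
\]

\end{document}
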